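\documentclass[12pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Herm}{\mathcal{H}}
\newcommand{\Hex}{\mathsf{H}}
\newcommand{\Points}{\mathcal{P}}
\newcommand{\Lines}{\mathcal{L}}
\newcommand{\Code}{\mathfrak{C}_\F}
\newcommand{\cw}{\mathfrak{c}}
\newcommand{\st}{\mathrm{st}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{On stopping sets and the minimum weight of the dual code of generalised polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to an absolute constant factor, the minimum weight of the binary dual (LDPC) code of every finite Moufang quadrangle, hexagon and octagon. The lower bounds hold over every field, and so do the upper bounds for all but one family. We also show that the incidence graphs of these polygons expand almost losslessly on all point sets whose size is at most a constant fraction of the minimum weight. The main tool is a theorem of joints type for graded unipotent groups in arbitrary characteristic.
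\end{abstract}

\section{Introduction}
\subsection{Motivation}
The incidence matrix of a finite generalised polygon is the generator matrix of one code and the parity check matrix of another. In 1988, Bagchi and Sastry \cite{BS} found the minimum weight of both codes when the polygon is \emph{regular}. Recently, Petit and Van de Voorde \cite{PV} obtained the minimum weight of the first code without regularity, under conditions on the order and on the field.

This paper treats the second code, the dual code, without regularity. These codes were proposed as low-density parity-check (LDPC) codes by Vontobel and Tanner \cite{VT} and by Liu and Pados \cite{LP}, and their words of small weight were studied in \cite{KMS,PSV}. To our knowledge, even the order of magnitude of their minimum weight has remained unknown for three classical families: the quadrangles $\Q(4,q)$ with $q$ odd, the dual Hermitian quadrangles $\Herm(4,q^2)^*$, and the dual split Cayley hexagons $\Hex(q)^*$ in characteristic $p\neq 3$. We find it in each case.

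\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|c|c|c}
Polygon & Earlier lower bound & Lower bound here & Upper bound\\ \hline
$\Q(4,q)$, $q\ge5$ odd & order $q^{3/2}$ \cite{KMS} & $(q+2)(q+3)/3$ & $q^2-1$\\
$\Herm(4,q^2)^*$ & order $q^{5/2}$ \cite{KMS} & $q^3/10$ & $2(q^3+1)$\\
$\Hex(q)^*$, $p\ge5$ & order $q^2$ \cite{BS} & $q^4/1080$ & $2(q^4+q^2+1)$\\
$\Hex(q)^*$, $p=2$ & order $q^2$ \cite{BS} & $q^3/108$ & $2q^3$
\end{tabular}
\end{center}

The bounds in the last two columns hold over every field, except for $2q^3$, which we prove over fields of characteristic $2$. Since $\Hex(q)^*$ is regular when $p=3$, the minimum weight of its binary dual code has order $q^2$, $q^3$ or $q^4$ according as $p=3$, $p=2$ or $p\ge5$. Arguments that use only the girth or the eigenvalues cannot detect this difference.

We will view the support of a code word as a set of lines of the dual polygon with many intersection points, and view these lines as cosets in a unipotent group. Our first main result (Theorem \ref{joints}) bounds the number of intersection points in terms of the \emph{group} generated by two concurrent lines. From it we derive the order of magnitude of the minimum weight for all finite Moufang $2m$-gons, together with an expansion property of their incidence graphs (Theorem \ref{main}). It follows that bit flipping corrects a number of errors proportional to the minimum weight (Corollary \ref{decoding}).

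\subsection{Background}
\subsubsection{Moufang polygons}
Throughout, $\Gamma$ is a finite thick generalised $2m$-gon of order $(s,t)$, $m\ge2$, with point set $\Points$ and line set $\Lines$. Thus its incidence graph has diameter $2m$ and girth $4m$, a line has $s+1\ge3$ points, and a point is on $t+1\ge3$ lines. Distances are taken in the incidence graph, and points at distance $2m$ are \emph{opposite}. Interchanging points and lines gives the \emph{dual polygon} $\Gamma^*$.

Every point has a unique nearest point on a given line $L$, and each point of $L$ arises in this way from $1+st+\dots+(st)^{m-1}$ points. In particular, $|\Points|\ge(s+1)(st)^{m-1}$. If $N$ is the point-by-line incidence matrix, then $NN^T$ has the simple eigenvalue $(s+1)(t+1)$, belonging to the all-one vector, and its other eigenvalues are at most $s+t+2\sqrt{st}$ (see \cite[Section 6.5]{BCN}).

The finite Moufang $2m$-gons are those belonging to the finite groups of Lie type of rank two \cite{FS}; see \cite{HVM} for their constructions. They include all known finite thick hexagons and octagons. Table \ref{list} lists them, divides them into three classes and defines an exponent $e=e(\Gamma)$. Here and below, $q$ is a power of the prime $p$ (an odd power of $2$ for the octagons).

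\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.1}
\begin{tabular}{c|l|c|c|c}
Class & $\Gamma$ & $2m$ & $(s,t)$ & $e$\\ \hline
I & $W(q)$, and $\Q(4,q)$ with $p=2$ & 4 & $(q,q)$ & 1\\
 & $\Herm(3,q^2)$ & 4 & $(q^2,q)$ & 1\\
 & $\Hex(q)$, and $\Hex(q)^*$ with $p=3$ & 6 & $(q,q)$ & 2\\
 & $\mathsf{T}(q^3,q)$ & 6 & $(q^3,q)$ & 2\\
 & $\mathsf{O}(q^2,q)$ & 8 & $(q^2,q)$ & 3\\ \hline
II & $\Q^-(5,q)$ & 4 & $(q,q^2)$ & 3\\
 & $\Herm(4,q^2)$ & 4 & $(q^2,q^3)$ & 5\\
 & $\mathsf{T}(q,q^3)$ & 6 & $(q,q^3)$ & 8\\
 & $\mathsf{O}(q,q^2)$ & 8 & $(q,q^2)$ & 9\\ \hline
III & $\Q(4,q)$ with $p\ne2$ & 4 & $(q,q)$ & 2\\
 & $\Herm(4,q^2)^*$ & 4 & $(q^3,q^2)$ & 3\\
 & $\Hex(q)^*$ with $p=2$ & 6 & $(q,q)$ & 3\\
 & $\Hex(q)^*$ with $p\ge5$ & 6 & $(q,q)$ & 4
\end{tabular}
\caption{The finite Moufang $2m$-gons.}\label{list}
\end{table}

The polygons in class I are \emph{regular}: any two opposite points lie in a subpolygon of order $(1,t)$ (see \cite{BS,HVM}, and \cite{JVM} for the suboctagons). They satisfy $q^e=t^{m-1}$. Note that with our convention the regular octagon is the one of order $(q^2,q)$. The polygons in class II satisfy $t\ge qs$ and $q^e=(st)^{m-1}$.

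\subsubsection{Codes}
\begin{definition}
Let $\F$ be a field. The \emph{dual code} $\Code^D(\Gamma)$ consists of the functions $\Points\to\F$ whose values on each line sum to $0$. Its minimum weight is denoted by $d_\F(\Gamma)$.

A line is a \emph{tangent} to a point set $S$ if it contains exactly one point of $S$, and a \emph{secant} if it contains at least two. A \emph{stopping set} is a non-empty point set without tangents. The least size of a stopping set is denoted by $\st(\Gamma)$.
\end{definition}

The support of a non-zero word of $\Code^D(\Gamma)$ is a stopping set, so $\st(\Gamma)\le d_\F(\Gamma)$.

\begin{theorem}[Bagchi \& Sastry \cite{BS}]\label{BS}
For every field $\F$ we have $d_\F(\Gamma)\ge 2(t^m-1)/(t-1)$, with equality if $\Gamma$ is regular.
\end{theorem}

This settles class I. For class II, the eigenvalue method of Tanner \cite{Tanner} gives the right order of magnitude (see also \cite{LP,PSV}); we include the short argument. The new work concerns class III.

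\subsubsection{Joints}
A \emph{joint} of a set of lines in $3$-space is a point on three non-coplanar lines of the set. Guth and Katz \cite{GK} bounded the number of joints by means of a polynomial of low degree vanishing on them; see \cite{CI} for arbitrary fields. Our points will be on only two lines, and the missing directions have to come from commutators.

Closest to our treatment of $\Q(4,q)$ are two results on curves lifted by their derivatives: the bound of Ellenberg, Solymosi and Zahl \cite{ESZ} on tangencies between plane curves (in characteristic $p$, for $O(p^2)$ curves), and the lossless expanders of Kalev and Ta-Shma \cite{KT}. For the other polygons we work at a point where the order of vanishing is least, a device used for joints by Yu and Zhao \cite{YZ}. Polynomials on finite Heisenberg groups have also been applied to Kakeya problems \cite{PPTX}.

\section{Stopping sets in generalised polygons}
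\subsection{Some elementary bounds}
To obtain expansion as well as minimum weights, we relax the notion of a stopping set.

\begin{definition}
Let $r$ be an integer with $1\le r\le t$. A non-empty point set $S$ is \emph{$r$-linked} if every point of $S$ is on at least $r+1$ secants to $S$.
\end{definition}

The stopping sets are exactly the $t$-linked sets.

\begin{lemma}\label{peel}
If a point set $S$ has no $r$-linked subset, then at least $(t+1-r)|S|$ lines meet $S$.
\end{lemma}
\begin{proof}
If $S\neq\emptyset$, some point $x\in S$ is on at least $t+1-r$ tangents to $S$. These lines miss $S\setminus\{x\}$, and the statement follows by induction on $|S|$.
\end{proof}

\begin{lemma}\label{elementary}
Let $S$ be an $r$-linked set of $\Gamma$. Then
\begin{enumerate}[(i)]
\item $|S|\ge r^{m-1}$;
\item $|S|\ge \dfrac{r-s-2\sqrt{st}}{t+1}\,(st)^{m-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
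(i) Start at a fixed point of $S$ and take $m-1$ steps, each time moving to another point of $S$ along a secant different from the one just used. There are at least $r^{m-1}$ such walks. Their end points are distinct because the girth is $4m$.

(ii) We have $\sum_{L\in\Lines}|L\cap S|^2=\sum_{x\in S}\sum_{L\ni x}|L\cap S|\ge(t+r)|S|$. The left-hand side is the value of the quadratic form $NN^T$ at the characteristic vector of $S$. Hence it is at most
\[(s+t+2\sqrt{st})|S|+(s+1)(t+1)|S|^2/|\Points|.\]
Now use $|\Points|\ge(s+1)(st)^{m-1}$.
\end{proof}

In the rest of this section we regard $S$ as a set of lines of $\Gamma^*$, each with $t+1$ points. A \emph{multiple point} is a point of $\Gamma^*$ on at least two lines of $S$. So $S$ is $r$-linked when each of its lines contains at least $r+1$ multiple points.

\begin{lemma}\label{chart}
Let $S$ be $r$-linked, let $\infty$ be a point of $\Gamma^*$ opposite some multiple point, and let $K$ be the set of all multiple points opposite $\infty$. Then every point of $K$ is on two lines that each contain at least $r$ points of $K$. Moreover, $|S|\ge 2|K|/t$.
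\end{lemma}
\begin{proof}
A line that contains a point opposite $\infty$ contains exactly one point that is not opposite $\infty$. So a line of $S$ that meets $K$ does so in at least $r$ and at most $t$ points. Counting incidences between $K$ and $S$ gives $2|K|\le t|S|$.
\end{proof}

The automorphism group of a Moufang polygon is transitive on points. After replacing $S$ by an image, we may therefore take for $\infty$ any point we like.

\subsection{\texorpdfstring{The quadrangle $\Q(4,q)$, $q$ odd}{The quadrangle Q(4,q), q odd}}
In this case a single commutator of derivations is enough.

\begin{theorem}\label{quadric}
If $q$ is odd, an $r$-linked set $S$ of $\Q(4,q)$ satisfies $|S|\ge\frac{2}{q+1}\binom{r+3}{3}$.
\end{theorem}
\begin{proof}
The dual of $\Q(4,q)$ is $W(q)$, whose lines are the totally isotropic lines of a symplectic form on $\PG(3,q)$. Let $K$ be the set of all multiple points, so that $2|K|\le(q+1)|S|$. Let $I_d$ be the space of homogeneous polynomials of degree $d$ over $\F_q$ that vanish on $K$. It suffices to show that $I_r=0$, for then $|K|\ge\binom{r+3}{3}$.

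Suppose not, and let $d$ be least with $I_d\ne0$. Then $1\le d\le r$. A polynomial $f\in I_d$ has more than $d$ zeros on each line of $S$, so its restriction to that line is the zero polynomial. Two lines of $S$ through $x\in K$ span $x^\perp$. Hence
\begin{equation}\label{contact}
\text{the differential of $f$ at $x$ vanishes on $x^\perp$, for all $f\in I_d$ and $x\in K$.}
\end{equation}
Fix $z\in K$. Choose coordinates in which $z=(1,0,0,0)$ and the form is $x_0y_1-x_1y_0+x_2y_3-x_3y_2$. For every $x$, the vectors $(0,x_3,x_0,0)$ and $(0,-x_2,0,x_0)$ lie in $x^\perp$. By \eqref{contact}, the derivations
\[X=x_3\partial_1+x_0\partial_2,\qquad Y=-x_2\partial_1+x_0\partial_3\]
map $I_d$ into itself. The same is then true of $XY-YX=-2x_0\partial_1$. As $q$ is odd, $\partial_1f(z)=0$ for all $f\in I_d$. The other three partial derivatives vanish at $z$ by \eqref{contact}.

Since $z$ was arbitrary, the differential of a non-zero $f\in I_d$ vanishes at all points of $K$. So the partial derivatives of $f$ lie in $I_{d-1}=0$. Therefore $f=g^p$ with $0\ne g\in I_{d/p}$, contradicting the choice of $d$.
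\end{proof}

\subsection{Polynomials on graded groups}
For $\Hex(q)$ with $q$ even, the derivations along two concurrent root groups commute, although the root groups themselves do not. We therefore give a general argument that works with groups. Let $k$ be an algebraically closed field.

\begin{definition}
A \emph{graded group} with weights $\omega_1,\dots,\omega_n\in\{1,2,\dots\}$ is a group $U$ with underlying set $k^n$, identity $0$ and polynomial multiplication, such that the \emph{dilations}
\[\delta_\lambda(u)=(\lambda^{\omega_1}u_1,\dots,\lambda^{\omega_n}u_n),\qquad\lambda\in k^*,\]
are automorphisms. A \emph{direction} is a polynomial homomorphism $\alpha:(k^h,+)\to U$, for some $h\ge1$, with $\alpha(\lambda\tau)=\delta_\lambda(\alpha(\tau))$.
\end{definition}

We give the variable $u_i$ weight $\omega_i$ and the coordinates of $\tau$ weight $1$. Homogeneity will refer to these weights.

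\begin{definition}
Let $K\subseteq U$ and let $V$ be a vector space of polynomials on $U$. A direction $\alpha$ is \emph{rich} at $x\in K$ if there is a vector space $R$ of polynomials on $k^h$ such that
\begin{enumerate}[(R1)]
\item for all $f\in V$ and $u\in U$, the polynomial $\tau\mapsto f(x\alpha(\tau)u)$ belongs to $R$;
\item no non-zero element of $R$ vanishes on $\{\tau\mid x\alpha(\tau)\in K\}$.
\end{enumerate}
We write $A_x$ for the subgroup generated by the images of the directions that are rich at $x$.
\end{definition}

\begin{theorem}\label{joints}
Let $K$ be a non-empty finite subset of a graded group $U$, and let $B$ be a subgroup of $U$ invariant under dilations. Let $V$ be a vector space of polynomials on $U$ with $f(ub)=f(u)$ for all $f\in V$, $u\in U$ and $b\in B$. If $A_xB=U$ for all $x\in K$, then $|K|\ge\dim V$.
\end{theorem}
\begin{proof}
If $|K|<\dim V$, some non-zero $f\in V$ vanishes on $K$. For $y\in K$, let $\nu(y)\ge1$ be the least weight of a monomial occurring in the non-zero polynomial $u\mapsto f(yu)$. Choose $x\in K$ for which $\nu=\nu(x)$ is minimal, and write
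\[f(xu)=g_\nu(u)+g_{\nu+1}(u)+\cdots,\]
where $g_j$ is homogeneous of weight $j$ and $g_\nu\neq0$.

Let $\alpha$ be rich at $x$, with associated space $R$. Expand $f(x\alpha(\tau)u)$ in the monomials $\mu$ in $u$:
\[f(x\alpha(\tau)u)=\sum_\mu c_\mu(\tau)\mu(u).\]
By interpolation in $u$, each $c_\mu$ is a linear combination of polynomials as in (R1), so $c_\mu\in R$. Suppose that $\mu$ has weight less than $\nu$. By the minimality of $\nu$, we have $c_\mu(\tau)=0$ whenever $x\alpha(\tau)\in K$. By (R2), $c_\mu=0$. Thus every monomial of $f(x\alpha(\tau)u)$ has weight at least $\nu$ in $u$ alone.

Since dilations are automorphisms, $g_j(\alpha(\tau)u)$ is homogeneous of weight $j$ in $(\tau,u)$. So $g_\nu(\alpha(\tau)u)$ is the part of $f(x\alpha(\tau)u)$ of total weight $\nu$. By the previous paragraph it cannot involve $\tau$, and setting $\tau=0$ gives $g_\nu(\alpha(\tau)u)=g_\nu(u)$. It follows that
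\[g_\nu(au)=g_\nu(u)\qquad\text{for all $a\in A_x$ and $u\in U$.}\]

For $b\in B$ we have $f(x\delta_\lambda(ub))=f(x\delta_\lambda(u))$. Comparing coefficients of $\lambda^\nu$ gives $g_\nu(ub)=g_\nu(u)$. Hence $g_\nu(ab)=g_\nu(0)=0$ for all $a\in A_x$ and $b\in B$. As $A_xB=U$, we obtain $g_\nu=0$, a contradiction.
\end{proof}

From now on, $k$ is the algebraic closure of $\F_q$. It is unrelated to the field $\F$ over which the code is defined.

\subsection{The dual split Cayley hexagon}\label{sub:hex}
We use the standard description of $\Hex(q)$ as the building of $G_2(q)$. Let $a$ and $b$ be the short and the long simple root, and let $X_\gamma=\{x_\gamma(\tau)\mid\tau\in k\}$ be the root groups of $G_2(k)$. Let $P$ be the standard parabolic subgroup whose Levi factor $M$ has the roots $\pm b$. Its unipotent radical $U$ consists of the elements
\[u=x_a(u_1)\,x_{a+b}(u_2)\,x_{3a+b}(u_3)\,x_{3a+2b}(u_4)\,x_{2a+b}(u_5).\]
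In these coordinates $U$ is a graded group with weights $1,1,3,3,2$. Indeed, $\delta_\lambda$ is conjugation by the torus element on which $a$ and $b$ take the values $\lambda$ and $1$. This element is central in $M$.

The subgroup $Z=X_{3a+b}X_{3a+2b}$ is central in $U$, and by \cite[Section 33.5]{Hum},
\begin{align}
[x_a(\sigma),x_{a+b}(\tau)]&=x_{2a+b}(\pm2\sigma\tau)\,x_{3a+b}(\pm3\sigma^2\tau)\,x_{3a+2b}(\pm3\sigma\tau^2),\label{c1}\\
[x_a(\sigma),x_{2a+b}(\tau)]&=x_{3a+b}(\pm3\sigma\tau),\label{c2}\\
[x_{a+b}(\sigma),x_{2a+b}(\tau)]&=x_{3a+2b}(\pm3\sigma\tau).\label{c3}
\end{align}

We write $P(q)$, $U(q)$ and so on for the groups of $\F_q$-rational elements. The group $P(q)$ is the stabiliser of a point $\infty$ of $\Hex(q)$. Let $o$ be the point opposite $\infty$ in the standard apartment. The map $u\mapsto uo$ identifies $U(q)$ with the set of points opposite $\infty$, which we call \emph{affine}. The two lines $L,L'$ through $o$ in the apartment have the affine point sets $X_a(q)$ and $X_{a+b}(q)$. The group $M(q)$ fixes $o$ and $\infty$ and is $2$-transitive on the lines through $o$. So for any two distinct lines through an affine point $x$, there is a $g\in M(q)$ such that their affine point sets are
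\begin{equation}\label{pair}
x\,gX_a(q)g^{-1}\quad\text{and}\quad x\,gX_{a+b}(q)g^{-1}.
\end{equation}

\begin{lemma}\label{generate}
Let $A=\langle X_a,X_{a+b}\rangle$. Put $B=1$ if $p\ge5$, and $B=X_{2a+b}$ if $p=2$. Then $(gAg^{-1})B=U$ for all $g\in M$.
\end{lemma}
\begin{proof}
Let $p\ge5$. By \eqref{c1}, $A$ meets every coset $x_{2a+b}(\tau)Z$. As $Z$ is central, \eqref{c2} and \eqref{c3} then give $Z\subseteq A$. Hence $A=U$.

Let $p=2$. Every element of $k^*\times k^*$ has the form $(\sigma^2\tau,\sigma\tau^2)$, so \eqref{c1} gives $Z\subseteq A$. Hence $AZB=U$. Since $M$ normalises $U$, $Z$ and $ZB$, we find $(gAg^{-1})B=(gAg^{-1})ZB=g(AZB)g^{-1}=U$.
\end{proof}

\begin{theorem}\label{hexagon}
Let $S$ be an $r$-linked set of $\Hex(q)^*$. Then $|S|\ge r^5/(1080q)$ if $p\ge5$, and $|S|\ge r^4/(108q)$ if $p=2$.
\end{theorem}
\begin{proof}
Take $K\subseteq U(q)$ as in Lemma \ref{chart} and $B$ as in Lemma \ref{generate}. Put $n=5$ if $p\ge5$, and $n=4$ if $p=2$. Let $V$ be spanned by the monomials in $u_1,\dots,u_n$ of weight less than $r$. Right multiplication by $X_{2a+b}$ changes only $u_5$, so the elements of $V$ are right invariant under $B$.

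Let $x\in K$. Take two lines through $x$ with at least $r$ points of $K$ each, and take $g$ as in \eqref{pair}. Conjugation by $g$ commutes with the dilations, so $\tau\mapsto gx_a(\tau)g^{-1}$ and $\tau\mapsto gx_{a+b}(\tau)g^{-1}$ are directions. If $\alpha$ is one of them, the $i$-th coordinate of $x\alpha(\tau)u$ has degree at most $\omega_i$ in $\tau$. Hence (R1) and (R2) hold for the space $R$ of polynomials of degree less than $r$. So $A_x\supseteq gAg^{-1}$, and Lemma \ref{generate} and Theorem \ref{joints} give $|K|\ge\dim V$.

The unit cubes based at the exponent vectors of the monomials in $V$ cover the simplex $\{\xi\in\mathbb{R}_{\ge0}^n\mid\sum\omega_i\xi_i<r\}$. Therefore $\dim V\ge r^n/(n!\,\omega_1\cdots\omega_n)$. This is $r^5/2160$ for $n=5$ and $r^4/216$ for $n=4$. Finally, $|S|\ge2|K|/q$.
\end{proof}

\subsection{The dual Hermitian quadrangle}
\begin{theorem}\label{hermitian}
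Let $S$ be an $r$-linked set of $\Herm(4,q^2)^*$ and let $n=\lceil r/(q+1)\rceil$. Then $|S|\ge n^5/(10q^2)$.
\end{theorem}
\begin{proof}
Write $\bar z=z^q$ for $z\in\F_{q^2}$, and use a dot for the standard bilinear product on $k^3$. We define $\Herm(4,q^2)$ by the equation $\xi\bar z+z\bar\xi+v\cdot\bar v=0$ in $(\xi,v,z)\in\F_{q^2}\times\F_{q^2}^3\times\F_{q^2}$, and take $\infty=(0,0,1)$. The points opposite $\infty$ are those of the form $(1,v,z)$. The lines through such a point correspond to the non-zero $y\in\F_{q^2}^3$ with $y\cdot\bar y=0$, up to scalars. The points opposite $\infty$ on the line belonging to $y$ are
\begin{equation}\label{hline}
(1,\ v+\tau y,\ z-\tau\,\bar v\cdot y),\qquad\tau\in\F_{q^2}.
\end{equation}

Let $U=k^3\times k^3\times k$ with multiplication
\[(v,w,z)(v',w',z')=(v+v',\ w+w',\ z+z'-w\cdot v').\]
This is a graded group in which $v$ and $w$ have weight $1$ and $z$ has weight $2$. For $y$ as above, $\alpha_y(\sigma,\tau)=(\sigma y,\tau\bar y,0)$ is a direction $k^2\to U$. We identify the point $(1,v,z)$ with $x=(v,\bar v,z)\in U$. The point \eqref{hline} then becomes $x\alpha_y(\tau,\tau^q)$. Take $K\subseteq U$ as in Lemma \ref{chart}.

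Choose $\beta\in k^3$ with coordinates linearly independent over $\F_{q^2}$. Then $\beta$ lies in no $2$-dimensional subspace defined over $\F_{q^2}$, and $\beta^\perp$ is not such a subspace. Since $k$ is infinite, we can choose $\beta'\in\beta^\perp$ that lies in no such subspace either. Put
\[B=\{(\sigma\beta,\tau\beta',0)\mid\sigma,\tau\in k\}.\]
This is a subgroup of $U$ invariant under dilations.

Let $\phi_1,\phi_2$ be independent linear forms in $v$ vanishing at $\beta$, and let $\psi_1,\psi_2$ be independent linear forms in $w$ vanishing at $\beta'$. Let $\phi_0$ be a linear form with $\phi_0(\beta)=1$, and put $\zeta=z+\phi_0(v)(w\cdot\beta)$. Using $\beta\cdot\beta'=0$, we see that $\phi_1,\phi_2,\psi_1,\psi_2,\zeta$ are right invariant under $B$. They map $U$ onto $k^5$, so they are algebraically independent. Let $V$ be spanned by the products
\[\phi_1^{i_1}\phi_2^{i_2}\psi_1^{j_1}\psi_2^{j_2}\zeta^l\quad\text{with}\quad i_1+i_2+l<n\quad\text{and}\quad j_1+j_2+l<n.\]
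Then $\dim V=\sum_{i=1}^n\binom{i+1}{2}^2\ge\frac14\sum_{i=1}^ni^4\ge n^5/20$.

Let $x\in K$, and let $y$ and $y'$ belong to two lines through $x$ with at least $r$ points of $K$ each. We claim that $\alpha_y$, and likewise $\alpha_{y'}$, is rich at $x$. Let $R$ consist of the polynomials of degree less than $n$ in each of $\sigma$ and $\tau$. The three components of $x\alpha_y(\sigma,\tau)u$ are affine functions of $\sigma$, of $\tau$ and of $(\sigma,\tau)$, respectively. This gives (R1). Since $r\le q^2$, we have $n\le q$. So for $0\ne g\in R$, the polynomial $g(\tau,\tau^q)$ is non-zero, and its degree is at most $(n-1)(q+1)<r$. This gives (R2).

A non-degenerate Hermitian form in dimension $3$ has no totally isotropic $2$-space, so $y\cdot\overline{y'}\ne0$. The commutator of $\alpha_y(\sigma,0)$ and $\alpha_{y'}(0,1)$ is $(0,0,\pm\sigma\,y\cdot\overline{y'})$. Hence
\[A_x\supseteq\langle y,y'\rangle\times\langle\bar y,\overline{y'}\rangle\times k.\]
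By the choice of $\beta$ and $\beta'$, we have $A_xB=U$. Theorem \ref{joints} gives $|K|\ge n^5/20$, and $|S|\ge2|K|/q^2$.
\end{proof}

\section{Dual codes of Moufang polygons}
\subsection{Code words of small weight}
Our first construction uses the weighted incidence vectors of Petit and Van de Voorde \cite[Section 3.1]{PV}. For a point $v$, let $\cw_v$ take the value $\sum_{j=0}^{m-i-1}(-s)^j$ at the points at distance $2i<2m$ from $v$, and the value $0$ at the points opposite $v$. They show that $\cw_v$ sums to $1$ on every line, so that $\cw_v-\cw_w\in\Code^D(\Gamma)$ for all points $v,w$.

\begin{lemma}\label{upper}
For every field $\F$ we have $d_\F(\Gamma)\le2(1+st+\dots+(st)^{m-1})$. Moreover, $d_\F(\Herm(4,q^2)^*)\le2(q^3+1)$.
\end{lemma}
\begin{proof}
Let $v\ne w$ be points of a line $L$. A point whose nearest point on $L$ is neither $v$ nor $w$ is equally far from $v$ and $w$. So $\cw_v-\cw_w$ has at most the stated weight. This word is non-zero, since it takes the value $1$ at a point that is at distance $2m-2$ from $v$ and opposite $w$.

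A word of $\Code^D(\Gamma)$ is a linear relation between the incidence vectors of the lines of $\Gamma^*$. Every line of a hyperplane section $\Herm(3,q^2)$ of $\Herm(4,q^2)$ is a full line of $\Herm(4,q^2)$. Hence $d_\F(\Herm(4,q^2)^*)\le d_\F(\Herm(3,q^2)^*)\le2(q^3+1)$.
\end{proof}

For $\Q(4,q)$ we can gain a factor $2$. The signs below resemble those of the eigenfunctions of Paley graphs in \cite{GKSV}.

\begin{lemma}\label{torus}
If $q\ge5$ is odd, then $d_\F(\Q(4,q))\le q^2-1$ for every field $\F$.
\end{lemma}
\begin{proof}
Choose $\kappa\in\F_q\setminus\{0,1,-1\}$ and define $\Q(4,q)$ by
\[z^{q+1}=\kappa^2x_1x_2+(1-\kappa^2)x_0^2,\qquad(x_0,x_1,x_2,z)\in\F_q^3\times\F_{q^2}.\]
The $q^2-1$ points $(1,y,y^{-1},z)$ with $y\in\F_q^*$ and $z^{q+1}=1$ form a group $T$ under componentwise multiplication, and $T$ acts on the quadric in the same way. The map $\chi=y^{(q-1)/2}z^{(q+1)/2}$ is a homomorphism from $T$ to $\{1,-1\}$. We read its values in $\F$ and extend it by zero. To show that this is a code word, it suffices to prove that every line through $v=(1,1,1,1)$ contains exactly one further point of $T$, and that $\chi=-1$ there.

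Such a line meets $x_0=0$ in a point $v'=(0,y_1,y_2,w)$ with
\[w^{q+1}=\kappa^2y_1y_2,\qquad w+w^q=\kappa^2(y_1+y_2).\]
If $y_1y_2=0$, these equations force $v'=0$. So $y_1y_2\ne0$. If $y_1+y_2=0$, they give $w^q=-w$ and $w=\pm\kappa y_1\in\F_q^*$, which is impossible. So $y_1+y_2\neq0$.

The point $v+\tau v'$ is in $T$ if and only if $(1+\tau y_1)(1+\tau y_2)=1$. The unique non-zero solution is $\tau=-(y_1+y_2)/(y_1y_2)=-(w+w^q)/w^{q+1}$. It gives $y=-y_1/y_2$ and $z=-w^{1-q}$, and therefore
\[\chi=(-1)^q\left(\frac{y_1}{y_2w^{q+1}}\right)^{(q-1)/2}=-(\kappa y_2)^{1-q}=-1.\qedhere\]
\end{proof}

The last construction uses the proper subgroup that appeared in Lemma \ref{generate} for $p=2$.

\begin{lemma}\label{even}
If $q$ is even and $\F$ has characteristic $2$, then $d_\F(\Hex(q)^*)\le2q^3$.
\end{lemma}
\begin{proof}
We keep the notation of Subsection \ref{sub:hex}. By \eqref{c1}, $E=X_a(q)X_{a+b}(q)Z(q)$ is a group of order $q^4$. Let $S$ be the union of the $E$-orbits of $L$ and $L'$. The affine point sets of these lines are the left cosets of $X_a(q)$ and of $X_{a+b}(q)$ in $E$. So $|S|=2q^3$, and every affine point is on $0$ or $2$ lines of $S$.

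Let $y$ and $y'$ be the non-affine points of $L$ and $L'$. If $n_a$ and $n_b$ represent the simple reflections, then $y=n_ao$ and $y'=n_by$. The group $X_b(q)$ fixes $o$. Conjugating, we see that $X_{3a+b}(q)$ fixes $y$ and that $X_{3a+2b}(q)$ fixes $y'$. Hence the stabiliser $E_y$ properly contains $E_L=X_a(q)$. Each point in the orbit of $y$ is on $[E_y:E_L]$ lines of the orbit of $L$, and this index is even because $E$ is a $2$-group. The other non-affine points are on no line of that orbit. The same holds for $L'$. So every point of $\Hex(q)$ is on an even number of lines of $S$, and the characteristic vector of $S$ is a code word.
\end{proof}

\subsection{Proof of the main result}
\begin{theorem}\label{main}
There exist a constant $c>0$ and, for each $0<\varepsilon<1$, a constant $c_\varepsilon>0$ such that the following hold for every finite Moufang $2m$-gon $\Gamma$ and every field $\F$, with $q$ and $e$ as in Table \ref{list}.
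\begin{enumerate}[(i)]
\item We have $cq^e\le\st(\Gamma)\le d_\F(\Gamma)$.
\item We have $d_\F(\Gamma)\le4q^e$, except possibly when $\Gamma=\Hex(q)^*$, $q$ is even and $\F$ does not have characteristic $2$.
\item Every set $S$ of at most $c_\varepsilon q^e$ points meets at least $(1-\varepsilon)(t+1)|S|$ lines.
\end{enumerate}
Furthermore, in class III both $\st(\Gamma)$ and $d_\F(\Gamma)$ lie in the interval
\[\begin{array}{ll}
{[(q+2)(q+3)/3,\ q^2-1]}&\text{for $\Q(4,q)$, $q\ge5$ odd},\\[2pt]
{[q^3/10,\ 2(q^3+1)]}&\text{for $\Herm(4,q^2)^*$},\\[2pt]
{[q^4/1080,\ 2(q^4+q^2+1)]}&\text{for $\Hex(q)^*$, $p\ge5$},\\[2pt]
{[q^3/108,\ 2q^3]}&\text{for $\Hex(q)^*$, $p=2$, $\F$ of characteristic $2$}.
\end{array}\]
\end{theorem}
\begin{proof}
Fix $\varepsilon$ and put $r=\lfloor\varepsilon t\rfloor$. There is a $q_0$, depending only on $\varepsilon$, such that for $q\ge q_0$ we have $r\ge\varepsilon t/2\ge1$, and in class II also $s+2\sqrt{st}\le\varepsilon t/4$. For these $q$, every $r$-linked set has more than $c_\varepsilon q^e$ points, where $c_\varepsilon>0$ depends only on $\varepsilon$. This follows from Lemma \ref{elementary}(i) in class I, from Lemma \ref{elementary}(ii) in class II, and from Theorems \ref{quadric}, \ref{hexagon} and \ref{hermitian} in class III.

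We decrease $c_\varepsilon$ until $c_\varepsilon q_0^9<1$. Then (iii) is trivial for $q<q_0$, and follows from Lemma \ref{peel} for $q\ge q_0$. A stopping set is non-empty and is $r$-linked for every $1\le r\le t$, so (i) holds with $c=c_{1/2}$.

Part (ii) follows from Theorem \ref{BS} in class I, from Lemma \ref{even} for $\Hex(q)^*$ with $q$ even, and from Lemma \ref{upper} in all other cases.

The lower ends of the four intervals are given by Theorems \ref{quadric}, \ref{hexagon} and \ref{hermitian} with $r=t$; note that $\lceil q^2/(q+1)\rceil=q$. The upper ends are given by Lemmas \ref{upper}, \ref{torus} and \ref{even}.
\end{proof}

Part (iii) allows us to apply the argument of Sipser and Spielman \cite{SS}. For a received binary word, call a line \emph{violated} if the values on it have odd sum. The \emph{bit flipping} decoder repeatedly changes the value at one point for which more than half of the lines are violated, until no such point remains.

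\begin{corollary}\label{decoding}
There is a constant $c'>0$ such that, for every finite Moufang $2m$-gon $\Gamma$, bit flipping corrects every pattern of at most $c'd_{\F_2}(\Gamma)$ errors in the binary dual code.
\end{corollary}
\begin{proof}
Let $n=\lfloor c_{1/5}q^e\rfloor$ and $c'=c_{1/5}/8$. By Theorem \ref{main}(ii) there are at most $n/2$ errors, and we may assume $n\ge1$. A set $S$ of at most $n$ errors has $(t+1)|S|$ incidences with lines and meets at least $\frac45(t+1)|S|$ lines. So it has at least $\frac35(t+1)|S|$ tangents, all of which are violated. In particular, a flip is available if $S\ne\emptyset$.

At the start at most $(t+1)n/2$ lines are violated, and each flip decreases this number. The number of errors changes by one at each flip, so it never reaches $n$. Hence the decoder stops, and does so only when no errors are left.
\end{proof}

\begin{remark}
The range in Theorem \ref{main}(iii) is best possible up to the constant when $\varepsilon<1/2$, because a stopping set $S$ meets at most $(t+1)|S|/2$ lines. Part (i) gives a converse to Theorem \ref{BS} for Moufang polygons: outside class I, the minimum weight exceeds the Bagchi--Sastry bound by a factor of order at least $q$.
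\end{remark}

\begin{remark}
Over $\mathbb{R}$, the dual code is the eigenspace of the collinearity graph for its least eigenvalue $-(t+1)$, so Theorem \ref{main} bounds the support of these eigenfunctions. The lower bounds also apply to hyperovals, that is, non-empty point sets meeting every line in $0$ or $2$ points.
\end{remark}

\begin{remark}
Two questions are left open. For $\Hex(q)^*$ with $q$ even and $\F$ of characteristic different from $2$, we have only shown that $q^3/108\le d_\F(\Gamma)\le2(q^4+q^2+1)$. We have also not determined the exact minimum weights in classes II and III. In particular, we do not know whether the word in Lemma \ref{torus} has minimum weight.
\end{remark}

\end{document}
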